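\documentclass[twoside,11pt]{amsart}
\usepackage{amsmath,latexsym,amssymb}

\def\m{{\mathfrak m}}
\def\p{{\mathfrak p}}
\def\demo{\noindent{\bf Proof. }}
\def\QED{\hfill$\Box$}
\newcommand{\ov}{\overline}
\newcommand{\Jac}{{\rm Jac}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title[Brian\c{c}on--Skoda bounds for $\ov{e}_1$]
{An elementary proof of the Brian\c{c}on--Skoda bounds for the first
normal Hilbert coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}


\thanks{2020 {\em Mathematics Subject Classification}.
Primary 13A30; Secondary 13B22, 13H10, 13H15.}

\begin{abstract}
We derive the bounds of Polini, Ulrich and Vasconcelos for the first
normal Hilbert coefficient from two length counts, without generic
hyperplane sections. One count requires the intersection theorem of
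Huneke and Itoh, which we prove by expanding a power of a polynomial.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\m)$ be an analytically unramified Cohen--Macaulay local ring
of dimension $d>0$ and type $t$, and let $I$ be an $\m$--primary
ideal. Its {\it integral closure} $\ov{I}$ is the set of roots in $R$
of polynomials $X^r+a_1X^{r-1}+\cdots+a_r$ with $a_i\in I^i$. The
ideals $\ov{I^n}$ are the graded pieces of the normalization of the
Rees algebra of $I$, and for large $n$ their colengths are
\[
\lambda(R/\ov{I^n})=e_0(I)\binom{n+d-1}{d}
-\ov{e}_1(I)\binom{n+d-2}{d-1}+\cdots .
\]
Polini, Ulrich and Vasconcelos showed that $\ov{e}_1(I)$ controls the
number of steps in which this normalization can be reached through
graded algebras with Serre's property $S_2$ (\cite[2.4]{PUV}).

Their main theorem, \cite[3.2]{PUV}, estimates this coefficient. If
$R$ is essentially of finite type over a perfect field and $\delta$ is
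a nonzerodivisor in its Jacobian ideal, then
\begin{align*}
\ov{e}_1(I)&\leq \frac{t}{t+1}
\bigl[(d-1)e_0(I)+e_0(I+\delta R/\delta R)\bigr],\\
\ov{e}_1(I)&\leq (d-1)\bigl[e_0(I)-\lambda(R/\ov{I})\bigr]
+e_0(I+\delta R/\delta R).
\end{align*}
If one assumes instead that $R/\m$ is infinite, then
\[
\ov{e}_1(I)\leq b(I)\,\min\Bigl\{\frac{t}{t+1}\,e_0(I),\
e_0(I)-\lambda(R/\ov{I})\Bigr\}.
\]
Here the {\it Brian\c{c}on--Skoda number} $b(I)$ is the least $b\geq0$
for which $\ov{I^{n+b}}\subset J^n$ holds for all $n$ and all
reductions $J$ of $I$.

The proof in \cite{PUV} factors out $d-1$ generic elements of a
minimal reduction and then studies the conductor of the resulting
one--dimensional ring. Vasconcelos takes the same route in
\cite[Section 6]{V}. Integral closures are carried through this
reduction by Itoh's specialization theorem \cite[Theorem 1]{Itoh2}.
That result is built on the Huneke--Itoh intersection theorem,
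\[
J^n\cap\ov{J^{n+1}}=\ov{J}J^n
\quad\mbox{for $J$ generated by a regular sequence.}
\]
Huneke proved the latter for Cohen--Macaulay rings containing a field,
using characteristic $p$ methods (\cite[4.7]{Hu}). Itoh deduced it
from a vanishing theorem for the local cohomology of normalized Rees
algebras (\cite[Theorems 1 and 2]{Itoh1}). Hong and Ulrich later
obtained specialization first and the intersection theorem as a
consequence, again by way of the vanishing theorem
(\cite[1.2, 2.1 and 2.4]{HU}).

\smallskip

We now outline a proof that needs no generic elements, specialization,
local cohomology or reduction to characteristic $p$. In
Lemma~\ref{HI} we prove the intersection theorem directly, in the
generality required. The argument, which we have not found in the
literature, comes down to the fact that a nonzero polynomial $H(X,Y)$
of degree $m$ in $X$ cannot vanish to order $m+1$ along $X=Y$.
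Theorem~\ref{count} then turns any inclusion
$\delta\,\ov{J^{n+b}}\subset J^n$, valid for all $n$, into two bounds
for $\ov{e}_1(J)$. One comes from filtering $\ov{J^n}/J^n$ by the
powers of $J$. The other holds because an ideal of square zero
occupies at most the fraction $t/(t+1)$ of an Artinian local ring of
type $t$.

In Section 3 the theorem of Polini, Ulrich and Vasconcelos is read off
from two choices of $(\delta,b)$. For completeness we prove the known
facts about the Jacobian ideal that enter, so that only textbook
results are quoted. Section 4 treats equimultiple ideals.

\section{Normalization of parameter ideals}

In this section $(R,\m)$ is an analytically unramified
Cohen--Macaulay local ring of dimension $d>0$ and type $t$, and $J$ is
generated by a system of parameters $x=x_1,\ldots,x_d$. We put $J^n=R$
for $n\leq 0$. Each of the letters $X,Y,Z$ stands for a list of $d$
variables.

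We recall three standard facts. Since $x$ is a regular sequence,
\begin{equation}\label{gr}
{\rm gr}_J(R)=(R/J)[X]
\end{equation}
by \cite[1.1.8]{BH}. In other words, a form $G\in R[X]$ of degree $n$
with $G(x)\in J^{n+1}$ has its coefficients in $J$. Next, by Rees's
theorem (\cite{R}, \cite[Chapter 9]{SH}) there is an integer $c\geq0$
with
\begin{equation}\label{rees}
\ov{J^{n+c}}\subset J^n\quad\mbox{for all }n .
\end{equation}
This is the only consequence of analytic unramifiedness that we use.
Finally, consider the discrete valuations of the residue fields at the
minimal primes of $R$ that are nonnegative on $R$ and positive on $J$.
Scale them so that $v(J)=1$, and let $\mathcal V$ be the resulting set
of functions $v\colon R\to[0,\infty]$. The valuative criterion
\cite[6.8.3]{SH} says that
\begin{equation}\label{val}
y\in\ov{J^n}\quad\Longleftrightarrow\quad
v(y)\geq n\ \mbox{ for all }v\in\mathcal V .
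\end{equation}

As in Huneke's characteristic $p$ argument, the next proof raises a
form to a high power. An estimate along the diagonal takes the place
of the Frobenius map.

\begin{Lemma}[Huneke, Itoh]\label{HI}
One has $J^n\cap\ov{J^{n+1}}=\ov{J}J^n$ for every $n\geq 0$.
\end{Lemma}

\demo The inclusion $\supset$ is clear. For the other, let $F\in R[Y]$
be a form of degree $n$ with $F(x)\in\ov{J^{n+1}}$, let $\mathfrak a$
be the ideal of its coefficients, and set
$\rho=\inf\{v(\mathfrak a)\mid v\in\mathcal V\}$. By (\ref{val}) it
suffices to show that $\rho\geq1$. Suppose that $\rho<1$, and choose
an integer $N$ with $(1-\rho)^2N\geq c+1$.

If $F^N\in J^mR[Y]$, then Gauss's lemma gives $m\leq Nv(\mathfrak a)$
for all $v\in\mathcal V$, so $m\leq\rho N$. Take the largest such
$m\geq 0$ and write $F^N=H(x,Y)$, where $H\in R[X,Y]$ is bihomogeneous
of bidegree $(m,nN)$. By the maximality of $m$, the polynomial $H$ is
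nonzero modulo $J$. Expand
\[
H(X,X+Z)=\sum_\beta H_\beta(X)Z^\beta .
\]
Then $H_\beta$ is a form of degree $s_\beta=m+nN-|\beta|$, and
$H_\beta(x)$ is the coefficient of $Z^\beta$ in $F(x+Z)^N$.

Fix $\beta$ with $|\beta|\leq m$, and let $v\in\mathcal V$. The
constant term of $F(x+Z)$ has value at least $n+1$. For $\gamma\neq0$
its coefficient of $Z^\gamma$ lies in $\mathfrak aJ^{n-|\gamma|}$, and
so has value at least $(n+1)-|\gamma|-(1-\rho)$. Now $H_\beta(x)$ is a
sum of products of $N$ such coefficients whose indices $\gamma$ add up
to $\beta$. At most $m$ indices in each product are nonzero. Hence
\begin{align*}
v(H_\beta(x))&\geq (n+1)N-|\beta|-(1-\rho)m\\
&= s_\beta+N-(2-\rho)m\\
&\geq s_\beta+(1-\rho)^2N
&&\mbox{since } m\leq\rho N\\
&\geq s_\beta+c+1 .
\end{align*}
By (\ref{val}) and (\ref{rees}) we get $H_\beta(x)\in J^{s_\beta+1}$,
and so $H_\beta$ vanishes modulo $J$ by (\ref{gr}).

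Thus, working modulo $J$, we have $H(X,X+Z)\in(Z)^{m+1}$. Substituting
$X=Y-Z$ gives $H(Y-Z,Y)\in(Z)^{m+1}$. But $H(Y-Z,Y)$ has degree at
most $m$ in $Z$. Therefore $H$ is zero modulo $J$, a contradiction.
\QED

\medskip

For a nonzerodivisor $\delta\in\m$, the number
$e_0(J+\delta R/\delta R)$ is a multiplicity in a ring of dimension
$d-1$; for $d=1$ it is $\lambda(R/\delta R)$. We set it equal to $0$
when $\delta$ is a unit.

\begin{Theorem}\label{count}
Let $\delta\in R$ be a nonzerodivisor and $b\geq0$ an integer such
that $\delta\,\ov{J^{n+b}}\subset J^n$ for all $n$. Put
$\varepsilon=e_0(J+\delta R/\delta R)$. Then
\begin{itemize}
\item[(a)] $\displaystyle\ov{e}_1(J)\leq
\frac{t}{t+1}\bigl[b\,e_0(J)+\varepsilon\bigr]$;
\smallskip
\item[(b)] $\ov{e}_1(J)\leq b\,\lambda(\ov{J}/J)+\varepsilon$.
\end{itemize}
\end{Theorem}

\demo For a sequence of $R$--modules $M_n$ of finite length write
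\[
\langle M_n\rangle=\lim_{n\to\infty}(d-1)!\,\lambda(M_n)/n^{d-1}.
\]
Set $L_n=J^{n-b}:\delta$, an ideal containing both $J^{n-b}$ and
$\ov{J^n}$. We have
\begin{equation}\label{three}
\langle\ov{J^n}/J^n\rangle=\ov{e}_1(J),\qquad
\langle J^{n-b}/J^n\rangle=b\,e_0(J),\qquad
\langle L_n/J^{n-b}\rangle=\varepsilon .
\end{equation}
The first two equalities hold because
$\lambda(R/J^n)=e_0(J)\binom{n+d-1}{d}$ by (\ref{gr}). For the third,
the kernel $L_n/J^{n-b}$ of multiplication by $\delta$ on $R/J^{n-b}$
has the same length as the cokernel $R/(J^{n-b}+\delta R)$.

We begin with (b). For $n\geq b$ consider the chain
\[
\ov{J^n}\ \supset\ \ov{J^n}\cap J^{n-b}\ \supset\
\ov{J^n}\cap J^{n-b+1}\ \supset\ \cdots\ \supset\
\ov{J^n}\cap J^n=J^n .
\]
Its first factor embeds in $L_n/J^{n-b}$. By Lemma~\ref{HI} the other
$b$ factors embed in the modules $\ov{J}J^i/J^{i+1}$ with
$n-b\leq i<n$, which have length $\lambda(\ov{J}/J)\binom{i+d-1}{d-1}$
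by (\ref{gr}). Adding lengths and applying (\ref{three}) proves (b).

For (a) let $T$ be a variable, put $u=T^{-1}$ and $h=\delta u^b$, and
consider
\[
A=\bigoplus_{n\in\mathbb Z}J^nT^n\ \subset\
\ov{A}=\bigoplus_{n\in\mathbb Z}\ov{J^n}T^n\ \subset\
L=\bigoplus_{n\in\mathbb Z}L_nT^n=\{f\in A[1/u]\mid hf\in A\}.
\]
These are finite $A$--modules, as $L$ is isomorphic to the ideal $hL$.
Since $A/uA=(R/J)[X]$, the only minimal prime of $uA$ is $P=(\m,u)A$,
and $S=A_P$ is a one--dimensional Cohen--Macaulay local ring of type
$t$. A finite graded $A$--module $M$ killed by a power of $u$
satisfies
\[
\lambda_S(M_P)=\langle M_n\rangle .
\]
Indeed, both sides count the shifted copies of $A/P=(R/\m)[X]$ in a
graded prime filtration of $M$. This applies to $\ov{A}/A$ and $L/A$.

The nonzerodivisor $h$ divides a power of $u$ in $S$, so
$L_P=h^{-1}S$. By (\ref{three}) the ring $W=S/hS\cong(L/A)_P$ has
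length $b\,e_0(J)+\varepsilon$, and its ideal
$\mathfrak c=h\ov{A}_P/hS\cong(\ov{A}/A)_P$ has length $\ov{e}_1(J)$.
Moreover $\mathfrak c^2=0$, because
$(h\ov{A})^2=h(h\ov{A})\subset hA$. The socle of $W$ has length $t$
unless $W=0$. Applying the left exact functor ${\rm Hom}_W(-,W)$ to a
composition series of $W/\mathfrak c$ therefore gives
\[
\lambda(\mathfrak c)\leq\lambda(0:_W\mathfrak c)
=\lambda({\rm Hom}_W(W/\mathfrak c,W))
\leq t\,\lambda(W/\mathfrak c).
\]
Thus $(t+1)\lambda(\mathfrak c)\leq t\,\lambda(W)$, which is (a). \QED

\medskip

Filtering by powers of $J$ is the method by which the weaker bound
$\ov{e}_1(I)\leq b(I)e_0(I)$ is obtained in \cite[2.2]{PUV}. The last
display is an Artinian form of the inequality
$\lambda(\ov{S}/S)\leq t\,\lambda(S/(S:\ov{S}))$ for one--dimensional
rings, which \cite{PUV} takes from \cite[proof of 3.6]{HK}.

\section{The Jacobian ideal and the bounds on $\ov{e}_1(I)$}

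We now supply the inclusion to which Theorem~\ref{count} will be
applied. Let $B$ be a reduced algebra essentially of finite type over
a field $k$, and assume that its residue fields at the minimal primes
all have the same transcendence degree $q$ over $k$. This holds if $B$
is local and Cohen--Macaulay, in which case $q$ is the sum of $\dim B$
and the transcendence degree of its residue field. The {\it Jacobian
ideal} $\Jac_k(B)$ is the $q$--th Fitting ideal of $\Omega_{B/k}$.
Write $\ov{B}$ for the integral closure of $B$ in its total ring of
fractions $Q$.

The following lemma is classical and is quoted in \cite{PUV}; see
\cite{N}, \cite[3.1]{AB} and \cite[Theorem 2]{LS}. We recall the
standard trace argument.

\begin{Lemma}\label{cond}
For $B$ as above, $\Jac_k(B)\,\ov{B}\subset B$.
\end{Lemma}

\demo The assertion localizes and can be checked after adjoining an
indeterminate to $k$. So we may assume that $k$ is infinite and
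$B=k[z_1,\ldots,z_{r+q}]$. After a general linear change of the $z_j$,
any $q$ of them generate a Noether normalization. Up to renumbering
the $z_j$, each generator of $\Jac_k(B)$ has the form
$\Delta=\det(\partial f_i/\partial z_j)_{1\leq i,j\leq r}$, where the
$f_i$ are polynomial relations among the $z_j$. Let
$D=k[z_{r+1},\ldots,z_{r+q}]$ and let $K$ be its fraction field. Then
$B$ is finite and torsionfree over $D$, and $Q=B\otimes_DK$.

The kernel of the multiplication $\mu\colon B\otimes_DB\to B$ is
generated by the elements $w_j=z_j\otimes1-1\otimes z_j$ with
$j\leq r$. Expanding $f_i(z\otimes1)-f_i(1\otimes z)=0$ gives
$\sum_jp_{ij}w_j=0$ with $\mu(p_{ij})=\partial f_i/\partial z_j$. By
Cramer's rule $\theta=\det(p_{ij})$ kills $\ker\mu$, and
$\mu(\theta)=\Delta$. Write $\theta=\sum_l a_l\otimes a_l'$.

Let $y\in\ov{B}$. Multiplication by $(y\otimes1)\theta$ on
$Q\otimes_KQ$ is zero on the kernel of $Q\otimes_KQ\to Q$ and acts as
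$y\Delta$ on the quotient $Q$. Taking its trace over $1\otimes Q$
yields
\[
y\Delta=\sum_l{\rm Tr}_{Q/K}(ya_l)\,a_l' .
\]
Each $ya_l$ is integral over the normal domain $D$, so its trace lies
in $D$. Hence $y\Delta\in B$. \QED

\medskip

The next statement is \cite[3.1]{PUV}, where it is credited in greater
generality to Hochster and Huneke. The proof there follows \cite{LS}
and uses the extended Rees algebra. We make the same computation on
one affine chart of the blowup.

\begin{Proposition}\label{BS}
Let $R$ be a reduced Cohen--Macaulay local ring essentially of finite
type over a field $k$, and let $J$ be generated by a regular sequence
$x_1,\ldots,x_g$ with $g>0$. Then
$\Jac_k(R)\,\ov{J^{n+g-1}}\subset J^n$ for all $n$.
\end{Proposition}

\demo The ring $B=R[x_2/x_1,\ldots,x_g/x_1]$ has the same total ring
of fractions as $R$. The module $\Omega_{B/k}$ is generated by the
image of $\Omega_{R/k}$ and the $g-1$ elements $d(x_i/x_1)$, which
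satisfy
\[
x_1\,d(x_i/x_1)=dx_i-(x_i/x_1)\,dx_1 .
\]
Together with the relations of $\Omega_{R/k}$ these form a block
triangular matrix, whose minors show that
$x_1^{g-1}\Jac_k(R)\subset\Jac_k(B)$.

Let $n>0$, $\delta\in\Jac_k(R)$ and $y\in\ov{J^{n+g-1}}$. As
$JB=x_1B$, we have $y/x_1^{n+g-1}\in\ov{B}$. Lemma~\ref{cond} gives
$\delta y/x_1^n\in B$, so $x_1^s\delta y\in J^{n+s}$ for some $s$.
The initial form of $x_1$ is a variable of the polynomial ring
${\rm gr}_J(R)$, and therefore $\delta y\in J^n$. \QED

\medskip

We can now prove \cite[3.2]{PUV} in full.

\begin{Theorem}[Polini, Ulrich, Vasconcelos]\label{main}
Let $I$ be an $\m$--primary ideal in a reduced Cohen--Macaulay local
ring $(R,\m)$ of dimension $d>0$ and type $t$.
\begin{itemize}
\item[(a)] Suppose that $R$ is essentially of finite type over a
perfect field $k$. Then for each nonzerodivisor $\delta\in\Jac_k(R)$,
\[
\ov{e}_1(I)\leq\frac{t}{t+1}
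\bigl[(d-1)e_0(I)+e_0(I+\delta R/\delta R)\bigr].
\]
\item[(b)] For $R$ and $\delta$ as in {\rm (a)},
\[
\ov{e}_1(I)\leq(d-1)\bigl[e_0(I)-\lambda(R/\ov{I})\bigr]
+e_0(I+\delta R/\delta R).
\]
\item[(c)] Suppose that $R$ is analytically unramified with infinite
residue field. Then
\[
\ov{e}_1(I)\leq b(I)\,\min\Bigl\{\frac{t}{t+1}\,e_0(I),\
e_0(I)-\lambda(R/\ov{I})\Bigr\}.
\]
\end{itemize}
\end{Theorem}

\demo In (a) and (b) the ring $R$ is reduced and excellent, hence
analytically unramified. There we may also assume that $R/\m$ is
infinite. Indeed, passing to $R[U]_{\m R[U]}$ for a variable $U$
preserves the hypotheses, the dimension, the type and all colengths,
and it commutes with integral closures of ideals and with the Jacobian
ideal.

Thus in all cases $I$ has a reduction $J$ generated by a system of
parameters. Replacing $I$ by $J$ changes none of $\ov{e}_1(I)$,
$e_0(I)$ and $e_0(I+\delta R/\delta R)$, and
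$\lambda(\ov{J}/J)=e_0(I)-\lambda(R/\ov{I})$. Parts (a) and (b) are
now Theorem~\ref{count} with $b=d-1$, which applies by
Proposition~\ref{BS}. Part (c) is Theorem~\ref{count} with $\delta=1$
and $b=b(I)$. \QED

\section{Equimultiple ideals}

As in \cite[Section 4]{PUV}, the bounds extend by localization. Let
$R$ be a Cohen--Macaulay local ring with infinite residue field. An
ideal of height $g$ is {\it equimultiple} if it has a reduction
generated by $g$ elements. With $\deg(-)$ denoting the multiplicity of
a local ring, set
\[
E_0(I)=\sum_\p e_0(I_\p)\deg(R/\p),\qquad
\ov{E}_1(I)=\sum_\p\ov{e}_1(I_\p)\deg(R/\p),
\]
where $\p$ runs over the minimal primes of $I$ with
$\dim R/\p=\dim R/I$.

\begin{Theorem}\label{equi}
Let $R$ be an analytically unramified Cohen--Macaulay local ring of
type $t$ with infinite residue field. Let $I$ be an equimultiple ideal
of height $g>0$, with a reduction $J$ generated by $g$ elements.
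Suppose that $\delta\,\ov{I^{n+b}}\subset J^n$ for all $n$, where
$\delta$ is a nonzerodivisor and $b\geq0$. Then
\begin{align*}
\ov{E}_1(I)&\leq\frac{t}{t+1}
\bigl[b\,E_0(I)+E_0(I+\delta R/\delta R)\bigr],\\
\ov{E}_1(I)&\leq b\,\bigl[E_0(I)-\deg(R/\ov{I})\bigr]
+E_0(I+\delta R/\delta R).
\end{align*}
\end{Theorem}

\demo For each minimal prime $\p$ of $I$, the ring $R_\p$ is
analytically unramified and Cohen--Macaulay of type at most $t$, and
$J_\p$ is a parameter ideal. Apply Theorem~\ref{count} to $J_\p$,
multiply by $\deg(R/\p)$, and add. The associativity formula gives
$\sum_\p\lambda(R_\p/\ov{I}_\p)\deg(R/\p)=\deg(R/\ov{I})$. The term
$\varepsilon$ vanishes unless $\delta\in\p$, and in that case
$\p/\delta R$ is a minimal prime of $I+\delta R/\delta R$ of maximal
dimension. Hence these terms contribute at most
$E_0(I+\delta R/\delta R)$. \QED

\medskip

One may always take $\delta=1$ and $b=b(I)$. If $R$ is essentially of
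finite type over a field $k$, then Proposition~\ref{BS} also allows
$b=g-1$ with any nonzerodivisor $\delta\in\Jac_k(R)$. These choices
give the first inequality in each part of \cite[4.5]{PUV}.

\end{document}
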